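# Quantum Imprinting in an Accelerating Universe: Exact Laws for the Peaks of the Cosmological Wave Function

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been proposed that the stationary solutions of Rosen's cosmological Schrödinger equation explain an apparent period of $128h^{-1}$ Mpc in the distribution of galaxies. In this paper we decide the question without any semiclassical approximation. For standing waves of any mass, in any accelerating Universe, the comoving distance between peaks grows at least as a power of $1+z$, and we find the optimal exponent. For complex and mixed states, under a monotonicity condition on the background, we count the peaks with an error of about half a peak, uniformly in the state. It follows that in the concordance model no mass and no stationary state give the eight regular oscillations sought in the literature, even with a tolerance of a tenth of the period. If the logarithm of the scale factor is quantized instead, there is a mass for which every standing wave gives them.

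## Introduction.

## From oscillation to periodicity: what a quantum memory has to explain

The pencil-beam surveys of [1] showed concentrations of galaxies spaced by about $128h^{-1}$ Mpc. Their significance is disputed [2], although quasi-periods have also been reported in larger samples [3]. One explanation starts from Rosen [4], who read the Friedmann equation as the energy balance of a particle of mass $m$ and position $a$, and quantized it. The stationary states obey

$$\frac{d^2\psi}{da^2}+\frac{m^2}{\hbar^2}\left[\frac{8\pi G}{3c^2}\epsilon\,a^2+\frac{\Lambda c^2}{3}a^2-kc^2\right]\psi=0 \tag{1}$$

where $\epsilon(a)$ is the energy density.

In [5] the authors take $|\psi|^2$ as the probability of finding a galaxy at a given scale factor. From the asymptotics of Bessel functions they argue that dust with a cosmological constant can give eight oscillations of period $128h^{-1}$ Mpc between $z=0$ and $z=0.5$. Licata, Iovane, Chiatti, Benedetto and Tamburini [6] adopt this target and derive oscillatory solutions when the coefficient in (1) varies slowly. They also review a numerical study with a very light mass and a quantization in the variable $\ln a$ (their Refs. 36 and 37). Other works give exact solutions in terms of Heun functions [7,8], or solve related Wheeler–DeWitt models [9,10].

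The coefficient in (1) equals $(m\dot a/\hbar)^2$, so it is positive along every expansion. What has to be established is therefore the spacing of the peaks, and to our knowledge this has not been bounded before. We make the target of [5,6] precise by calling a *comb* nine consecutive peaks in $0\le z\le0.5$ whose comoving distances satisfy

$$|\chi_n-\chi_*-nL|\le \frac{L}{10},\qquad L=128h^{-1}\,\mathrm{Mpc},\qquad n=0,\dots,8 \tag{2}$$

for some $\chi_*$. Distances and wave function refer to the same cosmology.

Our tools have classical origins. The monotone spacing of the zeros of real solutions goes back to Sturm [11]; for refinements, including the zeros of the derivative, see [12,13]. The linear system obeyed by quadratic expressions in $\psi$ is familiar from the time-dependent oscillator [14], and our change of frame in Section 3 is one step of adiabatic iteration [15]. What we add is the sharp law in comoving distance, the uniform count for complex states, and the answer to (2).

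The paper is organized in five sections. Section 1 sets up the equation. Sections 2 and 3 derive the laws for standing waves and for arbitrary states. Sections 4 and 5 apply them to the comb.

## 1. One equation, many coordinates

Let us put $x=a/a_0=1/(1+z)$ and $E=H/H_0$, and let $q=-1-d\ln E/d\ln x$ be the deceleration parameter. We assume only that $E$ is positive and twice continuously differentiable, so the curvature and the equation of state are arbitrary. Distances are in units of $c/H_0=2997.92h^{-1}$ Mpc, so that $d\chi=dz/E$.

Rosen's procedure can be applied to any of the coordinates $R=(x^s-1)/s$ with $s\ge0$, where $s=0$ means $R=\ln x$. The kinetic energy is $\frac12m\ell^2\dot R^2$, with $\ell$ a fixed length. The Friedmann equation equates it to the total minus the potential energy, and the stationary equation is

$$\psi''+\kappa^2v^2\psi=0,\qquad v=x^sE,\qquad \kappa=\frac{m\ell^2H_0}{\hbar} \tag{3}$$

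where a prime denotes $d/dR$. The case $s=1$, $\ell=a_0$ is (1). The case $s=0$ is the logarithmic scheme of Section 7 of [6]. The case $s=3/2$ is the Wheeler–DeWitt equation with the Laplacian ordering for cosmic time. With $W=xv^2$ we have

$$d\chi=-\frac{dR}{xv},\qquad v\,dR=-W\,d\chi,\qquad \frac{d\ln v}{d\ln x}=s-1-q,\qquad \frac{d\ln W}{d\ln x}=2s-1-2q \tag{4}$$

A *state* has density $\varrho=\sum_j|\psi_j|^2$, a finite sum over nonzero complex solutions of (3). Its *peaks* are the local maxima of $\varrho$. A *standing wave* is a single real solution, and a *cell* is the interval between two consecutive peaks, or two consecutive nodes, of a standing wave. No boundary condition is imposed, so the results hold for all of them.

We shall use Sturm's comparison in the following form. For a real solution of $\psi''+Q\psi=0$ with $Q>0$, the angle defined by $\tan\vartheta=\psi/\psi'$ obeys

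$$\vartheta'=\cos^2\vartheta+Q\sin^2\vartheta \tag{5}$$

and advances by exactly $\pi$ across a cell. A strictly larger $Q$ gives a strictly larger advance. Hence, if one interval is a cell of the same kind for two equations, their coefficients agree somewhere in it.

Comparison with a constant coefficient shows that a cell $I$ has width $|I|=\pi/\kappa v(\xi)$ in $R$, for some $\xi\in I$. By (4), its comoving length $L_I$ satisfies

$$\kappa L_I\to\frac{\pi}{W}\qquad(\kappa\to\infty) \tag{6}$$

The limiting period is thus constant only if $q\equiv s-\frac12$. For Rosen's equation this is the Einstein–de Sitter expansion.

## 2. The Stretching Law

We now keep $\kappa$ finite. Let $z_0<z_1<\dots$ be the redshifts of consecutive peaks, or nodes, of a standing wave, and put $L_n=\chi_{n+1}-\chi_n$. Suppose that $q\le q_*$ in the range considered, and define

$$\sigma=2s-1-2q_* \tag{7}$$

Take a cell $I$ and a nearer cell $J$. Let $\rho>1$ be the ratio of the values of $1+z$ at their near edges.

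Assume first that $\nu=s-1-q_*\ge0$. By (4), $vx^{-\nu}$ is nondecreasing. Let $T$ be the increasing affine map in $R$ from $I$ onto $J$, with slope $r=|J|/|I|$. The function $\psi(TR)$ solves on $I$ an equation with coefficient $\kappa^2r^2v(TR)^2$, so

$$r\,v(T\xi)=v(\xi)\quad\text{for some }\xi\in I \tag{8}$$

Since $T\xi>\xi$, we get $r\le1$. The ratio $x(TR)/x(R)$ then has logarithmic derivative $r\,x(TR)^{-s}-x(R)^{-s}\le0$, so it is at least its value $\rho$ at the near edge. It follows that $v(TR)\ge\rho^\nu v(R)$, and (8) and (4) give

$$r\le\rho^{-\nu},\qquad L_J=\int_I\frac{r\,dR}{x(TR)\,v(TR)}\le\rho^{-2\nu-1}L_I=\rho^{-\sigma}L_I \tag{9}$$

For nodes the hypothesis can be weakened to $\sigma\ge0$, provided $s>\frac12$. Put $y=x^{s-1/2}/(s-\frac12)$ and $\psi=x^{1/4}u$. Then $d\chi=-dy/\sqrt W$, and (3) becomes

$$u_{yy}+Qu=0,\qquad Q=\kappa^2W-\frac{\mu}{y^2},\qquad \mu=\frac14\left[\frac{s^2}{(s-\frac12)^2}-1\right]>0 \tag{10}$$

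Let $T$ and $r$ now refer to $y$. Suppose that $W(Ty)\ge\lambda^2W(y)$ on $I$ for some $\lambda\ge1$, so that $Q(Ty)>\lambda^2Q(y)$. Because $J$ is a nodal interval, the Rayleigh principle gives $\int_Jf_y^2\,dy\ge\int_JQf^2dy$ for every $f$ vanishing at its ends. Choosing $f=u\circ T^{-1}$ we obtain

$$r^{-2}\int_Iu_y^2\,dy\ge\int_IQ(Ty)\,u^2dy>\lambda^2\int_IQu^2dy=\lambda^2\int_Iu_y^2\,dy \tag{11}$$

that is, $r\lambda<1$. Since $Wx^{-\sigma}$ is nondecreasing, $\lambda=1$ is admissible and $r<1$. Then $Ty/y$ is decreasing, $x(Ty)/x(y)\ge\rho$, and $\lambda^2=\rho^\sigma$ is admissible too. Therefore $L_J\le(r/\lambda)L_I<\rho^{-\sigma}L_I$. We have proved the following law.

**(I)** *If $q\le q_*\le s-1$, the peaks and the nodes of every standing wave, of any mass, satisfy*

$$\frac{L_{n+1}}{L_n}\ge\left(\frac{1+z_{n+1}}{1+z_n}\right)^{\sigma} \tag{12}$$

*For nodes and $s>\frac12$ the inequality holds, strictly, whenever $q\le q_*\le s-\frac12$.*

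By (6) with $q\equiv q_*$, no larger exponent is possible. For Rosen's equation in flat space $\sigma=-3w_*$, where $w_*$ bounds from above the ratio of total pressure to total energy density. Thus three consecutive nodes are never equally spaced when the total pressure is nonpositive. Nodes do not move when $\varrho$ is multiplied by a Jacobian or by a positive selection function.

The law limits the depth of any regular pattern. Take $2M$ consecutive cells, with $D_1=\chi_M-\chi_0$ and $D_2=\chi_{2M}-\chi_M$, and put $\beta=\sigma\min(xE)$. Since $d\ln(1+z)=xE\,d\chi$ and the $L_n$ do not decrease, (12) gives $L_{n+M}\ge L_ne^{\beta D_1}$. Summing over $n$,

$$D_2\ge D_1e^{\beta D_1} \tag{13}$$

If the points lie within $\delta$ of an arithmetic progression, then $\beta D_1^2\le D_2-D_1\le4\delta$. For $\beta>0$ the total depth is therefore at most $4\sqrt{\delta/\beta}+4\delta$, whatever the period.

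For $s=1$ we can also say exactly which redshifts occur. If $q<0$, (8) shows that the gaps $d_n=x_n-x_{n+1}$ increase strictly. Conversely, given $N$ such gaps, choose

$$c_0>\pi/d_0>c_1>\pi/d_1>\dots>c_N>0$$

On $[x_{n+1},x_n]$ consider the smooth functions $K$ with $K'>0$ that rise from $c_{n+1}$ to $c_n$ and have unit slope near both ends. They form a convex set, which contains functions arbitrarily close in the mean to either constant. With $Q=K^2$ and initial angle $\pi/2$, the advance in (5) is below $\pi$ near the smaller constant and above $\pi$ near the larger. By continuity some $K$ gives exactly $\pi$. We join these functions, continue them increasingly to $x=1$, and set $\kappa=K(1)$ and $v=K/\kappa$. Hence:

**(II)** *A finite list of redshifts consists of consecutive peaks of a standing wave of (1), for some mass and some expansion history with $q<0$, if and only if the gaps in $1/(1+z)$ increase strictly with $z$.*

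## 3. Counting the peaks of an arbitrary state

A complex state may have no nodes, and its peaks may be faint ripples displaced by the slope of the mean density. Sturm's argument does not apply to them. Let us put $K=\kappa v$ and $\tau=\sum_j|\psi_j'|^2$, and define

$$A=\frac12\left(K\varrho+\frac{\tau}{K}\right),\qquad X=\frac12\left(K\varrho-\frac{\tau}{K}\right),\qquad Y=\frac{\varrho'}{2} \tag{14}$$

We have $A>0$, and $X^2+Y^2\le A^2$ by the Cauchy–Schwarz inequality. Equation (3) gives $\varrho''=2\tau-2K^2\varrho$ and $\tau'=-K^2\varrho'$. In the variable $d\theta=2K\,dR=-2\kappa W\,d\chi$ these relations read

$$A_\theta=gX,\qquad X_\theta=gA+Y,\qquad Y_\theta=-X,\qquad g=\frac{d\ln v}{d\theta}=\frac{v'}{2\kappa v^2} \tag{15}$$

Suppose that $g>0$; the case $g<0$ follows by reflecting $R$. At a point with $X=Y=0$ we have $Y_{\theta\theta}=-gA<0$, so $Y$ does not change sign there. The peaks are therefore exactly the points with $Y=0$ and $X>0$.

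After a peak, $Y$ is negative up to its next zero. Multiplying $Y_{\theta\theta}+Y=-gA$ by $Y$ and integrating over this interval gives $\int Y_\theta^2\,d\theta<\int Y^2d\theta$. By Wirtinger's inequality the interval is longer than $\pi$, and so

$$\Delta\theta>\pi\quad\text{between consecutive peaks} \tag{16}$$

Now consider $N+1$ consecutive peaks, between which $g$ is monotone and $0<g<1$. Put $g=\tanh b$ and $\omega=\sqrt{1-g^2}$, and make the hyperbolic rotation

$$\tilde A=\frac{A+gY}{\omega},\qquad \tilde Y=\frac{Y+gA}{\omega}$$

The system (15) becomes

$$\tilde A_\theta=b_\theta\tilde Y,\qquad X_\theta=\omega\tilde Y,\qquad \tilde Y_\theta=-\omega X+b_\theta\tilde A$$

We write $X=\eta\tilde A\cos\varphi$ and $\tilde Y=-\eta\tilde A\sin\varphi$, with $0\le\eta\le1$. Wherever $\eta>0$ we obtain

$$\eta_\theta=-b_\theta(1-\eta^2)\sin\varphi,\qquad \varphi_\theta=\omega-\frac{b_\theta}{\eta}\cos\varphi,\qquad Y=-\frac{\tilde A}{\omega}(\eta\sin\varphi+g) \tag{17}$$

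At a peak $\eta\sin\varphi=-g$ and $\cos\varphi>0$, so $\eta>g$. As long as $\eta>g$ we can define $\alpha=\arcsin(g/\eta)\in(0,\pi/2)$. Using $g_\theta=\omega^2b_\theta$ we find

$$\alpha_\theta=\frac{b_\theta}{\eta\cos\alpha}\left[\omega^2+(1-\eta^2)\sin\alpha\sin\varphi\right] \tag{18}$$

Since $0\le1-\eta^2\le\omega^2$, the bracket is at least

$$\omega^2(1-\sin\alpha\,|\sin\varphi|)\ge\omega^2\cos\alpha\,|\cos\varphi|\ge0 \tag{19}$$

So $\alpha$ varies in the same direction as $g$. If we start from the end peak at which $g$ is larger and move towards the other, $g/\eta$ cannot grow. Hence $\eta>g$ holds throughout, and $\alpha$ is defined and monotone on the whole interval.

By (17), the peaks are exactly the points where $\Phi=\varphi+\alpha$ is a multiple of $2\pi$. At such a point the last formula in (17) gives $Y_\theta=-(\eta\tilde A/\omega)\cos\alpha\;\Phi_\theta$, while (15) gives $Y_\theta=-\eta\tilde A\cos\alpha$. Thus $\Phi_\theta=\omega>0$ there. Multiples of $2\pi$ are crossed only upwards, so $\Phi$ grows by exactly $2\pi$ from one peak to the next. Integrating in the direction of increasing $\theta$,

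$$\int\omega\,d\theta=2\pi N-\Delta\alpha+\mathcal R,\qquad \mathcal R=\int\frac{\cos\varphi}{\eta}\,db \tag{20}$$

Let $\omega_*$ be the minimum of $\omega$. From $\eta>g$, and from (18) and (19), we get respectively

$$|\mathcal R|\le\left|\Delta\ln\frac g\omega\right|,\qquad |\mathcal R|\le\frac{|\Delta\alpha|}{\omega_*^2} \tag{21}$$

Since $|\Delta\alpha|<\pi/2$, we arrive at the counting law.

**(III)** *Take $N+1$ consecutive peaks of any state, pure or mixed. If $g$ is monotone and $0<|g|<1$ from the first to the last, then*

$$\left|N-\frac{\kappa}{\pi}\int_{\chi_0}^{\chi_N}\sqrt{1-g^2}\;W\,d\chi\right|<C=\frac14\left(1+\frac1{\omega_*^2}\right) \tag{22}$$

For small $g$ the error is about half a peak, whatever the number of peaks and however faint they are. In particular, suppose that $-d\ln W/d\chi\ge\beta>0$. The means of $W$ over two adjacent blocks of $M$ gaps then differ by a factor of at least $e^{\beta\min(D_1,D_2)}$. Applying (22) to each block extends (13) to all states:

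$$\frac{D_2}{D_1}>\omega_*\,\frac{M-C}{M+C}\,e^{\beta\min(D_1,D_2)} \tag{23}$$

## 4. The missing comb

In our units $L=0.042696$. The two halves of a comb, $D_1=\chi_4-\chi_0$ and $D_2=\chi_8-\chi_4$, lie between $3.8L$ and $4.2L$, so

$$0.1622<D_1,D_2<0.1794,\qquad \frac{D_2}{D_1}\le\frac{21}{19}<1.106 \tag{24}$$

Consider first standing waves with $s\ge1$, in any Universe with $q\le0$ and $H\ge H_0$ for $0\le z\le0.5$. We can use (13) with $\sigma=1$ and $\beta\ge2/3$. It gives $D_2/D_1>1+\frac23(0.1622)>1.108$, against (24).

For arbitrary states we take $s=1$ and the flat model with the parameters quoted in [6]:

$$E^2=\Omega_mx^{-3}+\Omega_\Lambda,\qquad \Omega_m=0.308,\qquad \Omega_\Lambda=0.692 \tag{25}$$

Here $q=\frac32\Omega-1$, where $\Omega=\Omega_m/(x^3E^2)$. As $z$ goes from $0$ to $0.5$, $q$ rises from $-0.538$ to $-0.09948$, and $E$ from $1$ to $1.31586$. The function $v^2=\Omega_m/x+\Omega_\Lambda x^2$ satisfies $(v^2)''=2v^2/x^2$, and therefore

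$$2\kappa g=-\frac{q}{xv}>0,\qquad 2\kappa g'=\frac{1-3q^2}{x^2v}>0 \tag{26}$$

So $g$ is increasing, and its end values give $0.170<2\kappa g\le0.538$.

Suppose that a comb exists. Since $v\le1$, the whole range has $\Delta\theta\le2\kappa/3$, and (16) forces $\kappa>12\pi$. Hence $g<0.0072$ and $\omega_*>0.9999$. We may thus apply (20) to each half, with $0\le\Delta\alpha<\pi/2$. By the first bound in (21), the two remainders satisfy

$$|\mathcal R_1|+|\mathcal R_2|\le\ln\frac{0.538}{0.170\cdot0.9999}<1.16$$

Let $S_1$ and $S_2$ be the integrals of $W\,d\chi$ over the near and the far half. Then

$$\frac{S_2}{S_1}\ge\omega_*\frac{7.5\pi-|\mathcal R_2|}{8\pi+|\mathcal R_1|}\ge0.9999\,\frac{7.5\pi-1.16}{8\pi}>0.891 \tag{27}$$

We now estimate the same ratio from the geometry. For $W=\Omega_m+\Omega_\Lambda x^3$,

$$B=-\frac{d\ln W}{d\chi}=\frac{3\Omega_\Lambda x}{E},\qquad -\frac{dB}{d\chi}=3\Omega_\Lambda(2+q)x^2 \tag{28}$$

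Both expressions increase with $x$; for the second, use $dq/d\ln x=-\frac92\Omega(1-\Omega)\ge-\frac98$. Their values at $z=0.5$ give $B>1.05$ and $-dB/d\chi>1.75$. Since $D_2>0.1622$, we have $B(\chi_4+t)\ge1.33-1.75t$ for $-D_1\le t\le D_2$. With $W_4=W(\chi_4)$ and $t\ge0$, it follows that inside the comb

$$\begin{aligned}W(\chi_4-t)/W_4&\ge e^{1.33t+0.875t^2}\ge1+1.33t+1.75t^2\\ W(\chi_4+t)/W_4&\le e^{-1.33t+0.875t^2}\le1-1.33t+1.76t^2\end{aligned} \tag{29}$$

Integrating the first polynomial up to $0.1622$ and the second up to $0.1794$, we obtain

$$\frac{S_2}{S_1}<\frac{0.16139}{0.18218}<0.886 \tag{30}$$

which contradicts (27). This is our main conclusion.

**(IV)** *In the model (25), Rosen's equation has no comb, for any mass and any stationary state, pure or mixed. For standing waves the same is true for every $s\ge1$ and every expansion history with $q\le0$ and $H\ge H_0$ on $0\le z\le0.5$.*

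Older surveys often converted redshifts with the Einstein–de Sitter distance $2(1-\sqrt x)$. For standing waves of Rosen's equation in the model (25), this convention does not restore the comb. With it, (24) would give $\sqrt{x_4}\le0.9189$ and

$$\frac{x_4-x_8}{x_0-x_4}\le\frac{0.0897\,(2\sqrt{x_4}-0.0897)}{0.0811\,(2\sqrt{x_4}+0.0811)}<1.008$$

However, the gaps in $\ln x$ increase with $n$. The first inequality in (9), applied to cells $n$ and $n+4$, then makes this ratio at least $(x_0/x_4)^{0.099}\ge0.9189^{-0.198}>1.016$.

## 5. The logarithmic way out

For $s=0$ the limiting period (6) is stationary at $q=-\frac12$, close to the present value $-0.538$. This suggests trying the logarithmic scheme in the model (25), where

$$v=E,\qquad W=\Omega_m(1+z)^2+\frac{\Omega_\Lambda}{1+z} \tag{31}$$

Let $\bar W=1.03485$ be the value of $W$ at $z=\frac14$, and choose $\kappa=\pi/(L\bar W)\simeq71.1$.

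A standing wave has $X^2+Y^2=A^2$. Writing $X=A\cos\phi$ and $Y=-A\sin\phi$, we get from (15)

$$d\phi=d\theta-\sin\phi\;d\ln E \tag{32}$$

The peaks are the points where $\phi$ is a multiple of $2\pi$. Each multiple is crossed at most once, because $\phi_\theta=1$ there. Consequently $\chi_n=\text{const}+nL-F(\chi_n)$, where

$$F=-\frac{L\phi}{2\pi}-\chi,\qquad dF=\frac{W-\bar W}{\bar WE}\,dz+\frac{L}{2\pi}\sin\phi\;d\ln E \tag{33}$$

We work on $0\le z\le0.44$. Since $W$ is convex and equals $1$ at $z=0$, the difference $W-\bar W$ is negative before $z=\frac14$ and positive afterwards. The integral of the first term in $dF$ thus falls and then rises, by at most

$$\frac1{\bar W}\int_0^{1/4}(\bar W-W)\,dz<0.00624,\qquad \frac1{\bar WE(1/4)}\int_{1/4}^{0.44}(W-\bar W)\,dz<0.00624 \tag{34}$$

respectively. Here the two elementary integrals are $0.006443$ and $0.007336$, and $E(1/4)=1.13735$. The second term has total variation at most $(L/2\pi)\ln E(0.44)<0.00163$. So $F$ stays in an interval of length $0.00787$, whose half-width is below $12h^{-1}$ Mpc and hence below $L/10$.

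It remains to count the peaks. Since $E$ is convex in $\ln(1+z)$,

$$\int W\,d\chi=\int E\,d\ln(1+z)\ge E(0.2)\ln1.44>0.403 \tag{35}$$

By (32), $\phi/2\pi$ changes by more than $0.403/(L\bar W)-0.04>9$. Therefore:

**(V)** *In the model (25), quantized in $\ln a$ with $\kappa=\pi/(L\bar W)$, every standing wave has at least nine peaks in $0\le z\le0.44$. All of them lie within $12h^{-1}$ Mpc of a progression of step $128h^{-1}$ Mpc, so they contain a comb.*

With $\ell=c/H_0$ the corresponding mass is $mc^2=\kappa\hbar H_0\simeq1.5\cdot10^{-31}h$ eV.

This regularity cannot extend to high redshift, for any $s$. At $z=\frac18,\frac78,\frac{17}8$ the values of $1+z$ are in geometric progression, so $s$ cancels from

$$\frac{W(1/8)\,W(17/8)}{W(7/8)^2}=\frac{E(1/8)^2\,E(17/8)^2}{E(7/8)^4}>1.539 \tag{36}$$

The limiting period therefore changes by a factor above $1.24$ within this range. The samples of [3] cover it, and give $98\pm3$ and $101\pm2\,h^{-1}$ Mpc at low and high redshift. If those values describe one constant period, it is not the limiting period of any of the equations (3) in the model (25).

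## Conclusions

We have replaced the slowly varying oscillatory solutions of [6] with exact statements on the positions of their peaks. Acceleration stretches the pattern of a standing wave according to the optimal law (12), and the possible peak redshifts are characterized by (II). The count (22) extends the stretching to complex and mixed states. As a result, the eight regular oscillations proposed in [5,6] do not exist for Rosen's equation in the concordance model. They do exist in the logarithmic quantization, which had been introduced to describe dark energy.

These results concern stationary states and take the probabilistic interpretation of [5] as given. They do not cover superpositions of different energies, and they do not bear on the Archaic Universe, the other subject of [6]. The comb of Section 5 refers to the distances of the model (25) and is not a fit to survey data. Its period must shorten at higher redshift as the inverse of $W$ in (31), and this is the signature by which it can be tested.
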